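\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\Inv}{\mathfrak{I}}
\newcommand{\G}{\Theta^{\tau}_{\Z}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\HFm}{\mathit{HF}^-}
\newcommand{\CFm}{\mathit{CF}^-}
\newcommand{\sig}{\operatorname{sig}}
\newcommand{\tos}{\tau_{\mathrm{OS}}}
\newcommand{\spinc}{\mathrm{spin}^c}

\title[Stein corks, topologically slice knots, and summands]{Stein corks, topologically slice knots, and summands of the homology bordism group of involutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

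\begin{document}

\begin{abstract}
We determine the Heegaard Floer local equivalence class of the boundary involution of every Akbulut--Yasui cork. It follows that the homology bordism group of involutions has a $\Z^\infty$-summand with a basis of Stein corks, as predicted by Dai, Hedden, and Mallick. We also construct a $\Z^\infty$-summand spanned by double branched covers of topologically slice knots, all of which bound contractible manifolds. This solves a problem posed by the same authors. Our tools are a bound on the torsion in the Floer homology of surgeries on two-bridge links, and a theorem which exchanges twisting for infection without changing the local class of an involution.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Let $\tau$ be an orientation-preserving involution of an integer homology sphere $Y$. If $Y$ bounds a smooth contractible $4$-manifold, then $\tau$ extends over it as a homeomorphism \cite{Freedman}, but Akbulut \cite{Akbulut} showed that a smooth extension need not exist. Lin, Ruberman, and Saveliev \cite{LRS} proved that Akbulut's involution does not even extend smoothly over a homology ball; such pairs are called \emph{strong corks}. Dai, Hedden, and Mallick \cite{DHM} organized these phenomena into the \emph{homology bordism group of involutions} $\G$. This group is generated by pairs $(Y,\tau)$, and a pair is trivial whenever $\tau$ extends to a diffeomorphism of a homology ball. There is a forgetful homomorphism $F\colon \G\to\Theta^3_\Z$, as well as a homomorphism $h_\tau\colon\G\to\Inv$ to the local equivalence group of Hendricks, Manolescu, and Zemke \cite{HMZ}.

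Let $W_n$ be the boundary of the $n$th Stein cork of Akbulut and Yasui \cite{AY}. By \cite[Theorem 1.3]{DHM}, a subsequence of the $W_n$ spans a $\Z^\infty$-subgroup of $\ker F$. Dai, Hedden, and Mallick expected this subgroup to be a summand. They also asked for such subgroups coming from double branched covers of topologically slice knots.

Summands of $\ker F$ are known from other constructions. One is spanned by manifolds of the form $Y\#-Y$, which need not bound contractible manifolds \cite[Section 6]{DHM}. The closest result to ours is due to Hendricks, Mallick, Stoffregen, and Zemke \cite[Theorem 7.1]{HMSZ}, who obtained a $\Z^\infty$-summand from $(+1)$-surgeries on certain slice knots. These do bound contractible manifolds, but the theorem makes no assertion about Stein fillings or branch sets. Instanton theory has produced further families all of whose nontrivial linear combinations are strong corks \cite{ADMT,Mukohara}, but those results do not give summands.

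Our first theorem confirms the expectation of \cite{DHM}. The classes $X_i\in\Inv$ are recalled in Section~\ref{sec:2}.

\begin{theorem}\label{thm:stein}
For every $n\geq1$, we have
\[
h_\tau(W_n)=X_{\lceil n/2\rceil}.
\]
For any choice of $n_k\in\{2k-1,2k\}$, the classes $[(W_{n_k},\tau)]$, $k\geq1$, form a basis of a $\Z^\infty$-summand of $\G$. This summand lies in $\ker F$, and each basis element bounds a contractible Stein manifold.
\end{theorem}

\noindent
Previously only an upper bound was known for this local class. The subsequence used in \cite{DHM} contains at most one index from each pair $\{2k-1,2k\}$, so it too spans a summand.

Our second theorem solves the problem about topologically slice knots, with a summand in place of a subgroup.

\begin{theorem}\label{thm:top}
There are topologically slice knots $J_2,J_3,\ldots$ in $S^3$ such that each double branched cover $\Sigma_2(J_k)$ bounds a smooth contractible manifold, and such that the classes $[(\Sigma_2(J_k),\tau)]$ of the covering involutions form a basis of a $\Z^\infty$-summand of $\G$.
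\end{theorem}

\begin{corollary}\label{cor:top}
The smooth concordance group has a $\Z^\infty$-summand which maps isomorphically onto a summand of $\Theta^\tau_{\Z/2\Z}$, and in which every element is represented by a topologically slice knot whose double branched cover bounds a contractible manifold.
\end{corollary}

The knots $J_k$ compare the branch set of $W_n$ with a satellite of it. If $c$ is a knot in a homology sphere, then \emph{$t$-twisted infection along $c$ by $J$} replaces a neighborhood of $c$ with the exterior of the knot $J\subset S^3$. The meridian of $J$ is glued to the longitude of $c$, and the $t$-framed longitude of $J$ is glued to the meridian of $c$. When $c$ is an unknot in $S^3$, this ties the strands through $c$ into $J$ and gives them $t$ right-handed full twists. Write $\tos$ for the Ozsv\'ath--Szab\'o concordance invariant.

\begin{theorem}\label{thm:trade}
Let $Y$ be a homology sphere with an involution $\tau$ that has fixed points. Let $c\subset Y$ bound a genus one Seifert surface $S$ with $S\cap\tau S=\emptyset$. For any knot $J$, let $Y'$ be obtained by $2\tos(J)$-twisted infection by $J$ along $c$ and, symmetrically, along $\tau c$. Then $h_\tau(Y')=h_\tau(Y)$.
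\end{theorem}

\noindent
Thus a topologically slice companion can imitate twisting. The threshold $2\tos(J)$ comes from work of Hedden \cite{Hedden} and Levine \cite{Levine} on doubles. The theorem is an equivariant relative of the results of Kim--Park \cite{KP} and Sato \cite{Sato} on satellites and $\nu^+$-equivalence. The device of subtracting an infected knot from an uninfected one is familiar from Hedden, Kim, and Livingston \cite{HKL}.

\subsection{Computations and definitions}\label{sec:1.1}
Let $\sigma_1,\sigma_2,\sigma_3$ be the \emph{left-handed} half twists generating the braid group on four vertical strands. For $n\geq1$ and $b$ odd, let $L_n(b)$ be the plat closure of
\[
\bigl(\sigma_2^{2}\,(\sigma_1\sigma_3)^{b}\bigr)^{n}\,\sigma_2^{-2n-2},
\]
read from top to bottom. At both ends, the caps join strand $1$ to strand $2$ and strand $3$ to strand $4$. Let $\tau$ be the $180^\circ$ rotation about the vertical axis between strands $2$ and $3$. It exchanges the two components of $L_n(b)$, and so induces an involution of the $(0,0)$-surgery $W_n(b)$.

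Orient $L_n(b)$ so that strands $2$ and $3$ run in opposite directions. Each $\sigma_i$ is then a positive crossing, and the linking number is $-1$. Flypes replace $(\sigma_1\sigma_3)^b$ with $\sigma_1^{2b}$, so $L_n(b)$ is the two-bridge link with negative continued fraction
\begin{equation}\label{eq:cf}
[2,2b,\ldots,2,2b,-2n-2].
\end{equation}
Its components are unknotted, so $W_n(b)$ bounds a Mazur manifold. For $b=1$ the fraction is $-(4n^2+8n+2)/(2n+1)$. This is the Akbulut--Yasui link, with Conway notation $C(2n+2,1,2n)$; see \cite{AY,Yamada}. We write $W_n=W_n(1)$; see also Remark~\ref{rem:diagram}.

For $1\leq i\leq n$, let $c_i$ be a horizontal circle around strands $1$ and $2$ just above the $i$th block $(\sigma_1\sigma_3)^b$. Let $D$ be the mirror of the untwisted positive Whitehead double of the right-handed trefoil. It is topologically slice \cite{FQ}, and $\tos(D)=-1$ \cite{Hedden}. Let $W_n'$ be the result of untwisted infection of $W_n$ by $D$ along all the $c_i$ and $\tau c_i$. We will see that $W_n$ and $W_n'$ are double branched covers of knots $R_n$ and $R_n'$ in $S^3$. The knots of Theorem~\ref{thm:top} are
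\[
J_k=R_{2k}\,\#-R'_{2k}.
\]

The strongest statement one could hope for in Theorem~\ref{thm:stein} is the following.

\begin{question}\label{q}
Do all of the $W_n$ together form a basis of a summand of $\G$?
\end{question}

\noindent
We do not settle this, nor the weaker conjecture of \cite[Remark 7.12]{DHM} that all the $W_n$ are linearly independent. Our computation does show that $h_\tau$ cannot prove either statement, since it vanishes on $W_{2k}-W_{2k-1}$. In this sense Theorem~\ref{thm:stein} is optimal for $h_\tau$. We also do not claim that the fillings in Theorem~\ref{thm:top} are Stein.

\subsection{Organization}
Section~\ref{sec:2} reviews local equivalence and proves two lemmas about it. In Section~\ref{sec:3} we bound the torsion in the Floer homology of surgeries on two-bridge links. Section~\ref{sec:4} constructs the equivariant cobordisms we need and proves Theorem~\ref{thm:trade}. The remaining results are proved in Section~\ref{sec:5}. All Floer complexes are over $\ff=\Z/2\Z$, and torsion means $U$-torsion.

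\section{Floer-theoretic overview}\label{sec:2}

\subsection{Local equivalence}
An \emph{$\iota$-complex} $(C,f)$ is a finitely generated free graded complex over $\ff[U]$ with $U^{-1}H_*(C)\cong\ff[U,U^{-1}]$, together with a degree zero chain map $f$ satisfying $f^2\simeq1$. A \emph{local map} is a degree zero chain map which commutes with these involutions up to homotopy and induces an isomorphism on $U^{-1}H_*$. We write $C\leq C'$ if there is a local map from $C$ to $C'$. Identifying complexes with local maps in both directions gives the partially ordered group $\Inv$, whose operation is tensor product \cite{HMZ}.

Put $C(Y)=\CFm(Y)[-2]$, so that $C(S^3)=\ff[U]$ is generated in degree zero. Then $h_\tau(Y)$ is the class of $(C(Y),\tau)$. For $i\geq1$, the complex $X_i$ has generators $v,v'$ in degree zero and a generator $\alpha$ with $\partial\alpha=U^i(v+v')$. Its involution exchanges $v$ and $v'$ and fixes $\alpha$. We have $X_i<0$. We use the following results.

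\begin{enumerate}
\item[(F1)] The map $h_\tau\colon\G\to\Inv$ is a homomorphism, and equivariant connected sum represents addition in $\G$ \cite[Theorem 1.2 and Section 2]{DHM}.
\item[(F2)] Let $V$ be a negative-definite cobordism with $b_1(V)=0$ between homology spheres $Y_1$ and $Y_2$. Suppose that the boundary involutions extend to a diffeomorphism of $V$ fixing a $\spinc$-structure $\s$ with $c_1(\s)^2=-b_2(V)$. Then $h_\tau(Y_1)\leq h_\tau(Y_2)$ \cite[Proposition 4.10]{DHM}.
\item[(F3)] For the strong inversion of the right-handed torus knot $T_{2,2n+1}$, we have $h_\tau(S^3_{-1}(T_{2,2n+1}))=X_{\lceil n/2\rceil}$ \cite[Lemma 7.8]{DHM}.
\item[(F4)] There are homomorphisms $\phi_j\colon\Inv\to\Z$, for $j\geq1$, with $\phi_j(X_i)=\delta_{ij}$. They ignore overall grading shifts, and $\phi_j(C)=0$ unless $H_*(C)$ has a summand $\ff[U]/U^j$ \cite[Sections 6 and 7]{DHST}; see also the proof of \cite[Lemma 7.11]{DHM}. In particular, only finitely many $\phi_j$ are nonzero on a given class.
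\end{enumerate}

Our lower bound requires no knowledge of the involution.

\begin{lemma}\label{lem:lower}
Let $(C,f)$ be an $\iota$-complex whose homology is supported in even degrees and has a nontorsion class in degree zero. If $U^k$ annihilates the torsion of $H_*(C)$, where $k\geq 1$, then $X_k\leq(C,f)$.
\end{lemma}

\begin{proof}
Let $x$ be a cycle representing the nontorsion class. Since $f$ acts as the identity on $U^{-1}H_*(C)$, the class of $x+fx$ is torsion. Choose $a$ with $\partial a=U^k(x+fx)$, and define a chain map by
\[
g(v)=x,\qquad g(v')=fx,\qquad g(\alpha)=a.
\]
Write $1+f^2=\partial P+P\partial$. The chain $a+fa+U^kPx$ is a cycle of odd degree, so it equals $\partial e$ for some $e$. The map $v\mapsto0$, $v'\mapsto Px$, $\alpha\mapsto e$ is then a homotopy between $fg$ and the composite of $g$ with the involution of $X_k$. Thus $g$ is local.
\end{proof}

\subsection{Connected sums}
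We also need rational homology spheres. For these we put the basepoint on the fixed set of $\tau$. If an involution of a cobordism fixes a $\spinc$-structure and an arc joining the basepoints, then the cobordism map commutes with $\tau$ up to homotopy. This is the diffeomorphism invariance of \cite[Theorem A]{Zemke}.

\begin{lemma}\label{lem:swap}
Let $Z$ be a rational homology sphere with an involution $\tau$ that has fixed points and preserves a $\spinc$-structure $\s$. Let $N$ be a homology sphere with $d(N)=0$. Form $Z'=Z\#N\#N$ using two disjoint balls exchanged by $\tau$, and extend $\tau$ so that it exchanges the copies of $N$. Then there is a degree zero chain map $C(Z,\s)\to C(Z',\s)$ which homotopy commutes with $\tau$ and is an isomorphism on $U^{-1}H_*$.
\end{lemma}

\begin{proof}
The $1$-handle cobordism from $Y_1\sqcup Y_2$ to $Y_1\#Y_2$, decorated with a graph with one trivalent vertex, induces a homotopy equivalence
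\[
E\colon C(Y_1)\otimes C(Y_2)\to C(Y_1\#Y_2).
\]
Reversing the cyclic order at the vertex changes $E$, up to homotopy, by precomposition with $1+U\Phi\otimes\Phi$, where $\Phi$ is the formal derivative of the differential. The term $U\Phi\otimes\Phi$ is null-homotopic. For these facts, see \cite[Sections 5 and 6]{HMZ}, in particular Lemma 5.9. Hence the homotopy class of $E$ is independent of the cyclic order.

The involution of $N\#N$ exchanging the summands extends over the $1$-handle cobordism. It preserves the graph and reverses the cyclic order. Thus $E$ intertwines it with the exchange of tensor factors. If $x\in C(N)$ represents a nontorsion class of degree zero, then $y=E(x\otimes x)$ represents a $\tau$-invariant nontorsion class of degree zero.

Join the two balls in $Z$ by an invariant arc crossing the fixed set once. This exhibits $Z'$ as the equivariant connected sum of $Z$ and $N\#N$ at fixed points. For this sum the graph can be placed in the fixed set, so $E$ intertwines $\tau\otimes\tau$ with $\tau$. The desired map is $a\mapsto E(a\otimes y)$.
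\end{proof}

\section{Surgeries on two-bridge links}\label{sec:3}

Throughout this section, $L$ is a two-bridge link oriented to have linking number $+1$. Its signature $\sig(L)$ is normalized to be $-1$ for the positive Hopf link. Put
\[
a(L)=\max\left\{0,\left\lceil-\frac{\sig(L)+1}{4}\right\rceil\right\}.
\]

\subsection{The link Floer complex}
Let $C$ be the link Floer complex of $L$ over $R=\ff[u_1,v_1,u_2,v_2]$, where $u_i$ and $v_i$ record the basepoints $w_i$ and $z_i$. For $s\in(\Z+\frac12)^2$, let $A_s$ be the summand of $C$ in Alexander multigrading $s$. These are the generalized Floer complexes of \cite{MO}. The elements $u_1v_1$ and $u_2v_2$ act identically on homology, and we call this action $U$.

Modulo torsion, $H_*(A_s)$ is a copy of $\ff[U]$. Write $-2H_L(s)$ for the Maslov grading of its generator. This function satisfies $H_L(-s)=H_L(s)+s_1+s_2$. The link $L$ is an \emph{$L$-space link} exactly when every $H_*(A_s)$ is torsion-free \cite{Liu}. The Hopf link is an $L$-space link, and its function is
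\[
G(s)=\max\{0,\ \tfrac12-s_1,\ \tfrac12-s_2,\ -s_1-s_2\}.
\]
The next lemma is an analogue for links of Rasmussen's computation for two-bridge knots \cite{Rasmussen}.

\begin{lemma}\label{lem:thin}
We have $G\leq H_L\leq G+a(L)$. If $\sig(L)<0$, then $U$ annihilates the torsion of every $H_*(A_s)$.
\end{lemma}

\begin{proof}
Let $\delta$ be the Maslov grading minus the sum of the two Alexander gradings. Each of the four variables lowers $\delta$ by one. Since $L$ is alternating, $\widehat{\mathit{HFL}}(L)$ is supported in the single degree $\delta_0=(\sig(L)-1)/2$ \cite[Theorem 1.3]{OSlinks}. Passing to a minimal model, we may assume that all generators of $C$ have $\delta=\delta_0$.

For a nonempty set $I$ of variables, let $C_I$ be obtained from $C$ by inverting the variables in $I$. Form the \v Cech complex $\check C=\bigoplus_I C_I$, in which $\delta$ is shifted down by $|I|-1$ on $C_I$. The augmented \v Cech complex of $R$ is exact except at its last term. The cokernel there is spanned by the monomials with all four exponents negative, and these have $\delta\geq4$. Hence the homology of the mapping cone of $C\to\check C$ lies in degrees $\delta\geq\delta_0+1$. It follows that
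\begin{equation}\label{eq:cech}
H_*(C)\to H_*(\check C)\ \text{ is surjective for }\delta\leq\delta_0\text{ and injective for }\delta\leq\delta_0-1.
\end{equation}

Fix $s$, and work in this Alexander multigrading from now on. Let $Q=U^{-1}H_*(A_s)$, and let $q_m\in Q$ be the element of Maslov grading $-2m$. Inverting a variable of one component of $L$ gives the complex of the other component, with Alexander grading shifted by half the linking number. Both components are unknots. Therefore each $H_*(C_I)$ embeds in $Q$, with the following image.
\begin{itemize}
\item If $I$ contains both $u_i$ and $v_i$ for some $i$, the image is all of $Q$.
\item If $I$ consists of one variable from each component, the image contains $q_m$ exactly when $\ell_I\geq0$, where
\[
\ell_{v_1v_2}=m,\quad \ell_{v_1u_2}=m+s_2-\tfrac12,\quad \ell_{u_1v_2}=m+s_1-\tfrac12,\quad \ell_{u_1u_2}=m+s_1+s_2.
\]
\item If $I$ is a single variable, the image is the intersection of the images for the two pairs of the preceding type that contain $I$.
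\end{itemize}
All four numbers $\ell_I$ are nonnegative exactly when $m\geq G(s)$. Since $H_*(A_s)\to Q$ factors through each $H_*(C_I)$, we get $H_L\geq G$. Note also that
\begin{equation}\label{eq:ell}
-\delta(q_m)=\ell_{v_1v_2}+\ell_{u_1u_2}=\ell_{v_1u_2}+\ell_{u_1v_2}+1.
\end{equation}

Filter $\check C$ by $|I|$. View the variables as the vertices of a $3$-simplex $\Delta$; the four pairs above are the edges of a square in $\Delta$. The part of the $E_1$-page belonging to $q_m$ is the cochain complex of $(\Delta,\Gamma_m)$, where $\Gamma_m$ is the union of the closed edges with $\ell_I<0$. By \eqref{eq:ell}, $\Gamma_m$ cannot consist of two opposite edges. This leaves three cases.
\begin{itemize}
\item If $\Gamma_m$ is an arc, it contributes nothing to $E_2$.
\item If $\Gamma_m$ is the whole square, it contributes one class with $|I|=3$. Here $\delta(q_m)\geq2$, so this class has total degree at least $0$.
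\item If $\Gamma_m$ is empty, so that $m\geq G(s)$, it contributes $q_m$ with $|I|=1$. Here $\delta(q_m)\leq-1$.
\end{itemize}
For degree reasons there are no further differentials. Thus in degrees $\delta\leq-1$, the homology of $\check C$ embeds in $Q$ as the span of the $q_m$ with $m\geq G(s)$.

For $m=G(s)+a(L)$ we have $\delta(q_m)\leq-1-2a(L)\leq\delta_0$. By \eqref{eq:cech}, $q_m$ comes from $H_*(A_s)$, so $H_L(s)\leq G(s)+a(L)$. If $\sig(L)<0$, then $\delta_0<0$, and \eqref{eq:cech} shows that $H_*(A_s)\to Q$ is injective for $\delta\leq\delta_0-1$. Since $A_s$ vanishes for $\delta>\delta_0$, all torsion lies in the single degree $\delta_0$. It is therefore annihilated by $U$.
\end{proof}

\subsection{The surgery formula}
We now apply the link surgery formula of Manolescu and Ozsv\'ath \cite{MO}. Similar computations, for other surgeries, appear in \cite{Liu,GLM}.

\begin{proposition}\label{prop:surgery}
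Let $Y$ be the $(0,0)$-surgery on $L$.
\begin{enumerate}
\item If $L$ is an $L$-space link, then $\HFm(Y)$ is supported in even degrees and its torsion is annihilated by $U^{a(L)}$.
\item If $\sig(L)<0$, then the torsion of $\HFm(Y)$ is annihilated by $U^{a(L)+1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We work over $\ff[[U]]$, which affects neither assertion. By \cite[Theorem 1.1]{MO}, $\HFm(Y)$ is the homology of a complex with a three-step filtration. The $E_1$-page of this filtration has the form
\[
\prod_s H_*(A_s)\longrightarrow\prod_s\bigl(\ff[[U]]e_s\oplus\ff[[U]]e'_s\bigr)\longrightarrow\prod_s\ff[[U]]p_s.
\]
The middle term comes from the two unknotted components and the last term from the empty sublink. Put $O(r)=\max\{0,\frac12-r\}$. The first map kills torsion, and it sends the generator of $H_*(A_s)/\mathrm{Tors}$ to
\begin{equation}\label{eq:face}
U^{H_L(s)-O(s_2)}e_s+U^{H_L(-s)-O(-s_2)}e_{s+(0,1)}+U^{H_L(s)-O(s_1)}e'_s+U^{H_L(-s)-O(-s_1)}e'_{s+(1,0)}.
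\end{equation}
The second map is independent of $L$. It satisfies
\[
e_s\mapsto U^{O(s_2)}p_s+U^{O(1-s_2)}p_{s+(1,0)},
\]
and a similar formula holds for $e'_s$.

The second map is surjective. Indeed, fix $s_2$, and let $T$ be the shift in $s_1$. On this row the map is $1+T$ if $s_2=\frac12$. Otherwise it is $1+U^jT$ or $U^j+T$ for some $j>0$. Each of these is surjective on a direct product of copies of $\ff[[U]]$.

Next we show that the first map is injective modulo torsion. Expression \eqref{eq:face} is $U^{H_L(s)-G(s)}$ times the corresponding expression for the Hopf link, so it suffices to take $H_L=G$. Let $(x_s)$ lie in the kernel. If $s_1>0$, then the first exponent in \eqref{eq:face} is zero, and the second is $s_1+\frac12$ whenever $s_2<0$. The coefficients of the $e_s$ give relations $x_{s+(0,1)}=U^{j(s)}x_s$, with $j(s)\geq1$ for $s_2<0$. Thus $x_s$ is divisible by every power of $U$, and so is zero. If $s_1<0$, the second exponent is zero and the first is positive for $s_2>0$, so the same argument applies in the opposite direction.

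The spectral sequence therefore collapses at $E_2$. If $M_L$ denotes the homology at the middle term, we obtain
\begin{equation}\label{eq:ses1}
0\to M_L\to\HFm(Y)\to\prod_s\operatorname{Tors}H_*(A_s)\to0.
\end{equation}
For the Hopf link $Y=S^3$, so the middle homology is $\ff[[U]]$. Passing from the Hopf link to $L$ leaves the cycles at the middle term unchanged, and multiplies the boundary \eqref{eq:face} by $U^{H_L(s)-G(s)}$. Hence there is a second exact sequence
\begin{equation}\label{eq:ses2}
0\to\prod_s\ff[U]/U^{H_L(s)-G(s)}\to M_L\to\ff[[U]]\to0.
\end{equation}
Both torsion bounds now follow from \eqref{eq:ses1}, \eqref{eq:ses2}, and Lemma~\ref{lem:thin}.

Finally, the four terms of \eqref{eq:face} have the same degree. It follows that all the $e_s$ and $e'_s$ have the same parity, so $M_L$ is supported in one parity. If $L$ is an $L$-space link, then $\HFm(Y)=M_L$, and this parity is that of the nontorsion classes, which is even.
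\end{proof}

\section{Equivariant Cobordisms}\label{sec:4}

\subsection{A cobordism to a Brieskorn sphere}
The following bound is essentially the one in the proof of \cite[Theorem 1.13]{DHM}. We give a proof adapted to our diagram which keeps track of the involution.

\begin{lemma}\label{lem:upper}
We have $h_\tau(W_n)\leq X_{\lceil n/2\rceil}$.
\end{lemma}

\begin{proof}
Let $z$ be a horizontal circle around strands $2$ and $3$, just above the bottom caps of $L_n(1)$. The involution preserves $z$ and its orientation. With the orientation of Section~\ref{sec:1.1}, $z$ links the two components $+1$ and $-1$ times. Attaching a $0$-framed $2$-handle along $z$ thus gives an equivariant cobordism whose second homology is generated by an invariant class $A$ of square $-2$.

In the outgoing boundary, slide one component of $L_n(1)$ over the other, along the flat band joining strands $2$ and $3$ at the level of $z$. Then $z$ becomes a $0$-framed meridian of the second component, and these two cancel. What remains is a $(-2)$-framed knot $K$, obtained from the plat by using bottom caps which join strand $2$ to $3$ and strand $1$ to $4$. These caps undo $\sigma_2^{-2n-2}$. So $K$ is the positive two-bridge knot $[2,\ldots,2]$ with $2n$ entries, namely $T_{2,2n+1}$, and $\tau$ is a strong inversion of $K$.

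These moves take place in an invariant regular neighborhood of the union of $L_n(1)$ and the disk bounded by $z$. This neighborhood is a handlebody in which $K$ is the core of a $1$-handle, so it is still a handlebody after surgery. Outside it, the involution of the outgoing boundary agrees with the one induced by the strong inversion. A diffeomorphism of a handlebody is determined up to isotopy by its restriction to the boundary, so the two involutions are isotopic.

Now attach a $(-1)$-framed $2$-handle along an invariant meridian of $K$. This gives a negative-definite equivariant cobordism from $S^3_{-2}(K)$ to $S^3_{-1}(K)$, where the outgoing involution is again isotopic to the one induced by the strong inversion. The union $V$ of the two cobordisms has $H_1(V)=0$ and carries a diffeomorphism extending the involutions on its ends. Its intersection form is unimodular and negative definite of rank two, hence diagonal. The invariant class $A$ has square $-2$, so it is characteristic. Apply (F2) to the $\spinc$-structure with first Chern class dual to $A$, and then apply (F3).
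\end{proof}

\subsection{Infection along a pair of genus one knots}
We use three further results.

\begin{enumerate}
\item[(F5)] Let $K$ bound the plumbing of two annuli with cores $K_1,K_2$ and framings $t_1,t_2$, that is, the double $D_{K_1,t_1}(K_2,t_2)$ of \cite{Levine}. If $t_i=2\tos(K_i)$ for some $i$, then $\tos(K)=0$ \cite[Theorem 1.1]{Levine}.
\item[(F6)] If $K$ has genus at most one and $\tos(K)=0$, then $\nu^+$ vanishes for $K$ and for its mirror \cite{Sato}. Consequently $d(S^3_{1/p}(K))=0$ for all $p\neq0$ \cite{NiWu}.
\item[(F7)] Let $\gamma$ be an oriented link in a homology sphere $Y$, and fix an Alexander multigrading $s$. Choose sufficiently large framings, with linking matrix $\Lambda$, and let $V$ be the reversed trace, from $Y_\Lambda(\gamma)$ to $Y$. Let $\s$ be the $\spinc$-structure whose first Chern class takes the value $2s_i-\sum_j\Lambda_{ij}$ on the class of the $i$th handle. Then the cobordism map of $(V,\s)$ is identified with the inclusion of $A_s(\gamma)$ in $\CFm(Y)$. This is the large surgery theorem for links \cite{MO}. If all $s_i$ are large, this inclusion is a homotopy equivalence.
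\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:trade}]
It suffices to prove $h_\tau(Y)\leq h_\tau(Y')$. The opposite inequality follows by applying this to $-Y$ and the mirror of $J$.

Let $B$ be a regular neighborhood of $S$, disjoint from $\tau B$ and containing $c$ in its interior. Identify $B$ with a standard genus two handlebody in $S^3$, so that $S$ is the plumbing of two untwisted unknotted annuli. Let $y_1,y_2$ be the cores of the complementary handlebody which encircle the two bands of $S$. Then $c\cup y_1\cup y_2$ is the Borromean rings. Let $x_1,x_2$ be the dual cores of $B$.

For integers $p_1,p_2>0$, choose disjoint curves $\gamma_1,\gamma_2\subset\partial B$, where $\gamma_i$ runs once along $x_i$ and $p_i$ times around its meridian. Give the link
\[
\gamma=\gamma_1\cup\gamma_2\cup\tau\gamma_1\cup\tau\gamma_2
\]
the surface framing and a $\tau$-invariant orientation. It lies in both $Y$ and $Y'$. Attach $2$-handles along $\gamma$ to each, and turn the cobordisms around. This gives cobordisms
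\[
V\colon Z\to Y\qquad\text{and}\qquad V'\colon Z'\to Y'.
\]
Both carry involutions, and both contain the product of an interval with the fixed set of $\tau$.

We first identify $Z'$. Compressing $\partial B$ along $\gamma_1$ and $\gamma_2$ gives a sphere. In $Z$, this sphere bounds a ball. In $Z'$, it bounds a punctured copy of the manifold $N$ obtained from $S^3$ by the given infection along $c$ and by $(\pm1/p_i)$-surgery on the $y_i$. Thus $Z'=Z\#N\#N$, with $\tau$ exchanging the copies of $N$.

By the symmetry of the Borromean rings, $y_2$ bounds a genus one surface whose bands are encircled by $y_1$ and $c$. Surgery on $y_1$ twists the first band. The infection ties the second band into $J$, with framing $2\tos(J)$. So $N$ is $(\pm1/p_2)$-surgery on a knot as in (F5), and (F6) gives $d(N)=0$.

Next we choose the $p_i$. In $Y$, the link $\gamma$ is isotopic to $x_1\cup x_2\cup\tau x_1\cup\tau x_2$, and the $p_i$ affect only its framings. Since $c$ is null-homologous in $B$, the infection does not change the kernel of $H_1(\partial B)\to H_1(B)$. Hence $\gamma$ has the same linking matrix in $Y$ and in $Y'$. This matrix has the form
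\[
\Lambda=\begin{pmatrix}\Lambda_1&\Lambda_2\\ \Lambda_2&\Lambda_1\end{pmatrix}
\]
with $\Lambda_1$ and $\Lambda_2$ symmetric, so $\det\Lambda\equiv\det(\Lambda_1+\Lambda_2)\pmod 2$. The parities of the $p_i$ can therefore be chosen to make $\det\Lambda$ odd. Fix a $\tau$-invariant multigrading $s$ with large entries. Then take $p_1,p_2$ of these parities, so large that $\Lambda$ is positive definite and (F7) applies.

The resulting $\spinc$-structure $\s$ on $V$ is $\tau$-invariant, and its cobordism map $F_{V,\s}$ is a homotopy equivalence. Let $\s'$ be the $\spinc$-structure on $V'$ whose first Chern class takes the same values on the handles. It is also invariant, and $F_{V',\s'}$ has the same degree as $F_{V,\s}$. Since $H_1(Z)=H_1(Z')$ has odd order, $\spinc$-structures on these manifolds are determined by their Chern classes. Thus $\s|_Z$ corresponds to $\s'|_{Z'}$.

Now consider the composite
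\[
C(Y)\xrightarrow{\ F_{V,\s}^{-1}\ }C(Z,\s)\longrightarrow C(Z',\s')\xrightarrow{\ F_{V',\s'}\ }C(Y'),
\]
whose middle map comes from Lemma~\ref{lem:swap}. It has degree zero, and each factor homotopy commutes with $\tau$. The last factor is an isomorphism on $U^{-1}H_*$, because $V'$ is negative definite with $b_1(V')=0$ \cite[Section 9]{OSabs}. The same is true of the other two factors, so the composite is a local map.
\end{proof}

\section{Results and Computations}\label{sec:5}

We first record two signatures. With the orientation of Section~\ref{sec:1.1}, $L_n(b)$ bounds the linear plumbing of annuli described by \eqref{eq:cf}. The symmetrized Seifert matrix is tridiagonal, with diagonal
\[
(-2,-2b,\ldots,-2,-2b,2n+2)
\]
and adjacent entries $\pm1$. Its signature is the sum of the signs of the diagonal entries. This is $-2n+1$ for $b=1$, and $1$ for $b=-3$. The sum of the signature and the linking number does not depend on the orientation. After reorienting so that the linking number is $+1$, we therefore have
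\begin{equation}\label{eq:sig}
\sig(L_n(1))=-2n-1\qquad\text{and}\qquad\sig(L_n(-3))=-1.
\end{equation}
The mirror of $L_n(1)$, oriented to have linking number $+1$, has signature $2n-1$.

\subsection{Stein corks}

\begin{proof}[Proof of Theorem~\ref{thm:stein}]
Put $k=\lceil n/2\rceil$. Liu \cite[Theorem 3.8]{Liu} proved that the two-bridge link $b(rq-1,-q)$ is an $L$-space link for all positive odd $r$ and $q$. Taking $r=2n+3$ and $q=2n+1$ shows that $L_n(1)$ or its mirror is an $L$-space link. The mirror has $a=0$. If it were an $L$-space link, then Proposition~\ref{prop:surgery} would make $\HFm(-W_n)$ torsion-free. Since $d(W_n)=0$, we would get $h_\tau(W_n)=0$, contradicting Lemma~\ref{lem:upper}.

Hence $L_n(1)$ is an $L$-space link, and $a(L_n(1))=k$ by \eqref{eq:sig}. By Proposition~\ref{prop:surgery}, $\HFm(W_n)$ is supported in even degrees and its torsion is annihilated by $U^k$. Lemma~\ref{lem:lower} gives $X_k\leq h_\tau(W_n)$, and Lemma~\ref{lem:upper} gives the reverse inequality. So $h_\tau(W_n)=X_k$.

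By (F1) and (F4), the homomorphism
\[
(\phi_j\circ h_\tau)_{j\geq1}\colon\G\longrightarrow\bigoplus_{j\geq1}\Z
\]
sends $[(W_{n_k},\tau)]$ to the $k$th basis vector. It is therefore a split surjection, and these classes form a basis of a summand. Each $W_n$ bounds a contractible Stein manifold \cite{AY}, so the summand lies in $\ker F$.
\end{proof}

\begin{remark}\label{rem:diagram}
The involution of $W_n$ is described in \cite{DHM} using a different diagram of the same link. There is no need to match the two descriptions. Our lower bound holds for every homotopy involution of $C(W_n)$, while the upper bound for their description is the cobordism in the proof of \cite[Theorem 1.13]{DHM}, whose outgoing involution they record to be the strong inversion.
\end{remark}

\subsection{Topologically slice knots}
We begin with the topology of the infected manifolds.

\begin{lemma}\label{lem:branch}
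The manifold $W_n'$ bounds a Mazur manifold. The pairs $(W_n,\tau)$ and $(W_n',\tau)$ are the double branched covers of topologically concordant knots $R_n$ and $R_n'$ in $S^3$.
\end{lemma}

\begin{proof}
Delete the right-hand component of $L_n(1)$. The left-hand component becomes the plat closure of a two-strand braid. The $c_i$ encircle both strands and can be slid off the top, while the $\tau c_i$ bound disks disjoint from it. So this component forms an unlink with the infection curves, and it remains unknotted after infection. The $c_i$ and $\tau c_i$ have linking number zero with both components, so infection preserves the framings and the linking number. Replacing the unknotted component with a dotted circle gives a Mazur manifold bounded by $W_n'$.

In $S^3/\tau=S^3$, the link $L_n(1)$ descends to a knot $\bar L$, and $c_i\cup\tau c_i$ descends to a circle $\bar c_i$. Each $\sigma_2$ descends to a loop of one strand around the image of the axis. If we ignore the axis, these loops can be removed. Then $\bar L$ is the plat closure of a two-strand braid, and the $\bar c_i$ encircle both strands. Hence $\bar L\cup\bar c_1\cup\dots\cup\bar c_n$ is an unlink.

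The $0$-framing upstairs descends to the framing $\pm1$ on $\bar L$, because the two components have linking number $\pm1$. Thus $W_n/\tau=S^3$, as also observed in \cite{Harper}, and the $\bar c_i$ form an unlink in this sphere. Their Seifert framings lift to those of the $c_i$, since the horizontal disks bounded by the $c_i$ project homeomorphically.

Let $R_n$ be the image of the axis in $W_n/\tau$. It follows that $W_n'/\tau=S^3$ as well, and that its branch set $R_n'$ is obtained from $R_n$ by untwisted infection by $D$ along the components of an unlink. Since $D$ is topologically slice, $R_n'$ is topologically concordant to $R_n$.
\end{proof}

Although the infection does not change the topological concordance class, it removes all of the long torsion from the local class.

\begin{lemma}\label{lem:short}
We have $h_\tau(W_n')=h_\tau(W_n(-3))$. Moreover, $\phi_j(h_\tau(W_n'))=0$ for all $j\geq2$.
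\end{lemma}

\begin{proof}
The horizontal disk bounded by $c_i$ meets $L_n(-3)$ in two points of opposite sign, both on the left-hand component. Tube the disk along the arc of this component which passes over the top cap. This gives a genus one Seifert surface $S_i$ for $c_i$ in the exterior of the link. It is disjoint from $\tau S_i$, from every $\tau c_j$, and from $c_j$ for $j\neq i$.

Starting from $W_n(-3)$, perform $(-2)$-twisted infection by $D$ along $c_i$ and $\tau c_i$, for $i=1,\ldots,n$ in turn. At each stage the next surface $S_i$ is still present. Since $2\tos(D)=-2$, Theorem~\ref{thm:trade} shows that no stage changes $h_\tau$. The twisting inserts two left-handed full twists on each side, which changes $(\sigma_1\sigma_3)^{-3}$ into $\sigma_1\sigma_3$. The final manifold is therefore $W_n'$, with its given involution. This proves the first claim.

By \eqref{eq:sig}, $L_n(-3)$ has negative signature and $a(L_n(-3))=0$. Proposition~\ref{prop:surgery} shows that $U$ annihilates the torsion of $\HFm(W_n(-3))$. The second claim now follows from (F4).
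\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
By Lemma~\ref{lem:branch}, the knot $J_k=R_{2k}\#-R_{2k}'$ is topologically slice. Its double branched cover is the equivariant connected sum $W_{2k}\#-W'_{2k}$, which bounds a boundary connected sum of two Mazur manifolds. By Theorem~\ref{thm:stein} and Lemma~\ref{lem:short},
\[
\phi_j\bigl(h_\tau(\Sigma_2(J_k))\bigr)=\phi_j(X_k)-\phi_j\bigl(h_\tau(W'_{2k})\bigr)=\delta_{jk}\qquad\text{for all }j,k\geq2.
\]
Hence $(\phi_j\circ h_\tau)_{j\geq2}$ is a split surjection from $\G$ to $\bigoplus_{j\geq2}\Z$ which takes the classes $[(\Sigma_2(J_k),\tau)]$ to a basis.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:top}]
Using the unique spin structure, $h_\tau$ extends to the $\Z/2\Z$-homology bordism group of involutions $\Theta^\tau_{\Z/2\Z}$, provided that overall grading shifts are allowed. Taking double branched covers gives a homomorphism from the smooth concordance group to $\Theta^\tau_{\Z/2\Z}$. See \cite[Section 7.4]{DHM}, and also \cite{AKS}. The homomorphisms $\phi_j\circ h_\tau$ are thus defined on both groups. The preceding computation shows that the $J_k$ form a basis of a summand of the concordance group, and that their images form a basis of a summand of $\Theta^\tau_{\Z/2\Z}$. Finally, topological sliceness and the existence of a contractible filling of the double branched cover are both preserved by connected sum and by passing to the concordance inverse.
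\end{proof}

\end{document}
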